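\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\var}{\operatorname{var}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title{Exponential instability of the Vioreanu-Rokhlin nodes on every convex polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article settles the question whether the interpolation nodes of Vioreanu and Rokhlin remain stable on a triangle as the degree $n$ grows. The nodes are the eigenvalues of multiplication by $x_1+ix_2$, compressed to the bivariate polynomials of degree at most $n$. The answer is negative, for every triangle and more generally for every convex polygon. Polynomials localized along an inscribed ellipse are used to show that shifts of the compressed operator have a number proportional to $n$ of exponentially small singular values. As a consequence, the variance of the nodes stays strictly below that of the equilibrium measure. Finally, it is proven that the Lebesgue constants and condition numbers grow exponentially, and that small displacements of the nodes cannot prevent this.
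\end{abstract}

\section{Introduction}

The nodes of a Gaussian quadrature rule on an interval are the eigenvalues of a Jacobi matrix, that is, of multiplication by $x$ compressed to a space of polynomials \cite{GW}. In 2014, Vioreanu and Rokhlin \cite{VR} carried this construction over to a convex region $\Omega\subset\Rr^2=\Cc$. They combined the two coordinates into $z=x_1+ix_2$ and considered the operator
\[ T_n = P_n M_z P_n \quad\text{on } \Pi_n. \]
Here $M_z$ is multiplication by $z$, and $P_n$ is the orthogonal projection of $L^2(\Omega)$ onto the space $\Pi_n$ of polynomials in $x_1,x_2$ of total degree at most $n$. They proved that the eigenvalues of $T_n$ lie in $\Omega$ (see \cite{Serkh} for a short proof). In their experiments, the eigenvalues turned out to be well-conditioned interpolation nodes for $\Pi_n$ and good starting values for the computation of quadrature rules. The resulting schemes on the triangle are in common use in high order discretizations.

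The evidence for the stability of these nodes is numerical. On an ellipse the construction degenerates for an elementary reason of symmetry (Example \ref{Exa-ellipse}). For the triangle and other polygons, it has to our knowledge remained open whether the nodes are stable as $n\to\infty$. By the work of Berman, Boucksom and Witt Nystr\"om \cite{BBW}, stable nodes must be asymptotically distributed according to the pluripotential equilibrium measure $\mu$ of $\Omega$. There are good reasons to expect this of the eigenvalues of $T_n$. The matrix has order about $n^2/2$, while the commutator $T_n^*T_n-T_nT_n^*$ has rank $O(n)$. Moreover, the singular values of $T_n$ and the power sums of its eigenvalues behave exactly as $\mu$ predicts (Lemma \ref{Lem-moments}).

The purpose of this paper is to show that the expectation is wrong on every convex polygon. A related phenomenon is classical for non-selfadjoint Toeplitz matrices \cite{SS}, \cite{Widom}. For two-dimensional lattice models with constant coefficients, a dependence of the eigenvalue distribution on the shape of the index set has been reported in the physics literature \cite{ZYF}, \cite{XXH}. The operator $T_n$ is not of Toeplitz type, however, and for a general polygon no formulas for its matrix in an orthonormal basis are available.

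Our substitute for such formulas is developed in Section \ref{sec-local}. We construct polynomials of degree $n+1$ that are concentrated along an ellipse inscribed in $\Omega$, and we prove in Lemma \ref{Lem-orth} that they are orthogonal to $\Pi_n$ up to an exponentially small error. In Section \ref{sec-sing}, we will see that they are also divisible by $z-\lambda$ up to an exponentially small error, provided that the ellipse winds positively around $\lambda$. This gives Theorem \ref{Thm-sing}, according to which $T_n-\lambda$ has at least $\eps n$ singular values of size at most $e^{-\eps n}$.

These singular values are too few to affect the singular value distribution, but they lower the determinant by a factor $e^{-\eps^2n^2}$. In the last section, we show that this is enough to move the eigenvalues. The main result is Theorem \ref{Thm-main}. It states that the variance of the nodes stays strictly below the variance of $\mu$, and that interpolation at the nodes is exponentially ill-conditioned. The same holds for all node sets whose mean distance from the eigenvalues is below a fixed positive number.

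\section{The spectrum of $P_nM_zP_n$}

Let $\Omega\subset\Cc$ be a convex body, i.e.\ a compact convex set with interior points. We write $|\Omega|$ for its area, $\|f\|$ for the norm in $L^2(\Omega,dx)$ and $\|f\|_K$ for the supremum norm on a set $K$. The space $\Pi_n$ is taken over $\Cc$ and has dimension $N=(n+1)(n+2)/2$. Positive constants $c,C$ may change from line to line and do not depend on $n$. By the Markov inequality $\|\nabla p\|_\Omega\le Cn^2\|p\|_\Omega$ (see \cite{Wil}), a polynomial $p\in\Pi_n$ satisfies $|p|\ge\frac12\|p\|_\Omega$ on a subset of $\Omega$ of area at least $cn^{-4}$. Therefore,
\begin{equation}\label{eq-nik}
\|p\|_\Omega\le Cn^2\|p\|,\qquad p\in\Pi_n,\quad n\ge1.
\end{equation}

The Vioreanu-Rokhlin nodes are the eigenvalues $z_{n,1},\dots,z_{n,N}$ of $T_n$, repeated according to algebraic multiplicity. They lie in $\Omega$, since $z_{n,k}=\int_\Omega z|p|^2dx$ for a normalized eigenfunction $p$. We define their counting measure, and the variance of a probability measure $\nu$ on $\Omega$, by
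\[ \nu_n:=\frac1N\sum_{k=1}^N\delta_{z_{n,k}},\qquad \var(\nu):=\int|z|^2d\nu-\Big|\int z\,d\nu\Big|^2. \]

Let $p_1,\dots,p_N$ be an orthonormal basis of $\Pi_n$ and $K_n:=\sum_j|p_j|^2$. For a system of nodes $X=(\zeta_1,\dots,\zeta_N)\in\Omega^N$, the Vandermonde determinant and the Lebesgue constant are
\[ V(X):=\det\big(p_j(\zeta_k)\big)_{k,j},\qquad \Lambda(X):=\sup_{0\ne p\in\Pi_n}\frac{\|p\|_\Omega}{\max_k|p(\zeta_k)|}. \]
If $V(X)=0$, then $\Lambda(X)=\infty$. Otherwise, $\Lambda(X)=\|\sum_k|\ell_k|\|_\Omega$ with the fundamental Lagrange polynomials $\ell_k$.

All we need about the equilibrium measure $\mu$ of $\Omega$, a probability measure on $\Omega$, is contained in the following theorem from \cite{BBW} (see also the survey \cite{BBCL}). Part (a) requires the Bernstein-Markov property, which is provided by \eqref{eq-nik}.

\begin{Thm}[Berman, Boucksom, Witt Nystr\"om]\label{Thm-BBW}
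\mbox{}
\begin{enumerate}
\item[(a)] The measures $N^{-1}K_n\,dx$ on $\Omega$ converge weakly to $\mu$.
\item[(b)] If $X_n\in\Omega^N$ and $\big(|V(X_n)|/\max_{\Omega^N}|V|\big)^{1/(nN)}\to1$, then the normalized counting measures of $X_n$ converge weakly to $\mu$.
\end{enumerate}
\end{Thm}

We denote the singular values of $T_n-\lambda$ by $s_{n,1}(\lambda),\dots,s_{n,N}(\lambda)$. A standard trace argument gives their distribution.

\begin{Lem}\label{Lem-moments}
For every integer $k\ge0$, every $\lambda\in\Cc$ and every continuous function $f$ on $[0,\infty)$,
\begin{align}
\lim_{n\to\infty}\int z^kd\nu_n&=\int z^kd\mu,\label{eq-mom}\\
\lim_{n\to\infty}\frac1N\sum_{j=1}^Nf(s_{n,j}(\lambda))&=\int f(|z-\lambda|)\,d\mu.\label{eq-sv}
\end{align}
\end{Lem}

\begin{proof}
Let $W$ be a product of $k$ factors, each equal to $T_n-\lambda$ or its adjoint. On $\Pi_{n-k}$, it acts as multiplication by the corresponding product $w$ of the functions $z-\lambda$ and $\bar z-\bar\lambda$. The codimension of $\Pi_{n-k}$ in $\Pi_n$ is $O(n)$, and the norm of $W$ is bounded in $n$. Hence $\tr W=\int_\Omega wK_{n-k}\,dx+O(n)$, and Theorem \ref{Thm-BBW}(a) gives $N^{-1}\tr W\to\int w\,d\mu$. This proves \eqref{eq-mom}, and it proves \eqref{eq-sv} for even polynomials $f$. The general case follows from the Weierstrass theorem.
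\end{proof}

\begin{Exa}\label{Exa-ellipse}
Let $\Omega$ be the ellipse $\{Aw+B\bar w:|w|\le1\}$, $|A|>|B|$. Then $T_n=AS+BS^*$, where $S=P_nM_wP_n$ raises the angular frequency in the variable $w$ by one. If $B=0$, then $T_n$ is nilpotent. Otherwise, scaling the frequency $m$ by $\tau^m$, with $\tau^2=B/A$, shows that $T_n$ is similar to $A\tau(S+S^*)$. In both cases all nodes are collinear. This argument depends on a continuous group of symmetries, which a polygon does not have.
\end{Exa}

\section{The localization of polynomials along inscribed ellipses}\label{sec-local}

In this section, we compare $\Omega$ with a circumscribed triangle or parallelogram $Q$. If $Q$ is a triangle with barycentric coordinates $\xi_1,\xi_2,\xi_3$, an \emph{inscribed ellipse} is a curve
\begin{equation}\label{eq-tri}
\xi_j(t)=|y_j|+\Re(y_je^{it}),\qquad y\in\Cc^3,\quad \sum_j y_j=0,\quad\sum_j|y_j|=1,
\end{equation}
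where $y_1,y_2$ are linearly independent over $\Rr$. If $Q$ is a parallelogram, given by $[-1,1]^2$ in affine coordinates $\xi_1,\xi_2$, an inscribed ellipse is a curve
\begin{equation}\label{eq-par}
\xi_1(t)=\cos t,\quad\xi_2(t)=\cos(t-\varphi),\qquad 0<|\varphi|<\pi.
\end{equation}
Replacing $y$ by $\bar y$, or $\varphi$ by $-\varphi$, reverses the orientation. We always choose the positive orientation. In the complex coordinate the curve then reads
\begin{equation}\label{eq-ell}
z(t)=z_0+Ae^{it}+Be^{-it},\qquad|A|>|B|.
\end{equation}

\begin{Def}\label{Def-adm}
A convex body $\Omega$ is called \emph{admissible} if there are a triangle or parallelogram $Q$, an inscribed ellipse $E$ of $Q$ and an open set $U\supset E$ such that $U\cap Q\subset\Omega\subset Q$.
\end{Def}

\begin{Lem}\label{Lem-poly}
Every convex polygon is admissible.
\end{Lem}

\begin{proof}
Assume first that some side $S$ of $\Omega$ is parallel to no other side. The point of $\Omega$ farthest from the line through $S$ is then a unique vertex $v_1$. This line and the lines through the two sides at $v_1$ bound a triangle $Q\supset\Omega$ with vertices $v_1,v_2,v_3$. Let $E_0$ be the segment from $v_1$ to the midpoint $\tau v_2+(1-\tau)v_3$ of $S$. It is the curve \eqref{eq-tri} for the degenerate parameter $y=\frac12(1,-\tau,\tau-1)$.

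Otherwise, the set of outer normals of the sides is symmetric about the origin. Take two sides meeting at a vertex $v$. The sides parallel to them meet at a vertex $v'$, and the four lines bound a parallelogram $Q\supset\Omega$. Let $E_0$ be its diagonal $[v,v']$. In suitable coordinates this is the curve \eqref{eq-par} with $\varphi=0$.

In both cases, $\Omega$ and $Q$ coincide near the endpoints of $E_0$. In particular, $E_0$ meets the interior of $\Omega$, and by convexity all its points except the endpoints are interior points of $\Omega$. So there is an open set $U\supset E_0$ with $U\cap Q\subset\Omega$. A small change of $y$ or $\varphi$ gives an inscribed ellipse contained in $U$.
\end{proof}

Next, we lift $Q$ to a space on which the motion along $E$ extends to a measure preserving rotation. For $g=(g_0,\dots,g_k)\in\Cc^{k+1}$, we write $|g|_1=\sum_j|g_j|$.

\begin{Lem}\label{Lem-lift}
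Let \eqref{eq-ell} be an inscribed ellipse of $Q$. Then there exist a compact manifold $\Mm$ with a probability measure $\sigma$, a $\sigma$-preserving circle action $R_t$ on $\Mm$, linear spaces $\Cc=\Aa_0\subset\Aa_1\subset\dots\subset C(\Mm)$ with $\Aa_m\Aa_n\subset\Aa_{m+n}$, and functions $Z,\bar Z,\omega,\eta\in\Aa_1$ with the following properties.
\begin{enumerate}
\item[(a)] $Z$ maps $\Mm$ onto $Q$. Averaging over the fibres of $Z$ defines a linear map $\Ee$ with $\Ee\Aa_n\subset\Pi_n$, and for $F\in\Aa_n$ and bounded measurable $f$,
\[ \int_Q(\Ee F)f\,dx=|Q|\int_\Mm F\,f(Z)\,d\sigma. \]
\item[(b)] For $F\in\Aa_n$ and $u\in\Mm$, the function $t\mapsto F(R_tu)$ is a trigonometric polynomial of degree at most $n$.
\item[(c)] We have $\omega\circ R_t=e^{it}\omega$, $\eta\circ R_t=e^{it}\eta$ and $|\omega|,|\eta|\le1$. On the set $\Gamma=\{|\omega|=1\}$, we have $Z=z_0+A\omega+B\bar\omega$.
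\item[(d)] For every $0<\theta<1$ there is $\beta\ge1$ such that, for all $0\le k\le n$ and $g\in\Cc^{k+1}$,
\[ \Big\|\Ee\sum_{j=0}^kg_j\,\omega^{n-j}\eta^j\Big\|_Q\ge\frac{\theta^n\beta^{-k}}{2(n+1)^2}\,|g|_1. \]
\end{enumerate}
\end{Lem}

\begin{proof}
For both types of $Q$, we verify (a)--(c) and find a continuous curve $\gamma=(\gamma_0,\gamma_1)$ in $\Cc^2$, with $\gamma(0)=(1,0)$ and $\gamma_1(s)\ne0$ for small $s>0$, such that
\begin{equation}\label{eq-curve}
|\Phi(\gamma(s))|\le2(n+1)^2\,\|\Ee\,\Phi(\omega,\eta)\|_Q
\end{equation}
for every homogeneous polynomial $\Phi$ of degree $n$ in two variables. Property (d) is deduced from \eqref{eq-curve} at the end.

\emph{The parallelogram.} Let $\Mm=S^2\times S^2$ with the uniform measure, and let $\Aa_n$ consist of the polynomials of degree at most $n$ in $(u,v)\in\Rr^3\times\Rr^3$. Let $Z(u,v)$ be the point of $Q$ with coordinates $\xi=(u_1,v_1)$. It is uniformly distributed in $Q$. The fibres are the orbits of the independent rotations of $u$ and $v$ about the first axis. The average of $F\in\Aa_n$ over these rotations is a polynomial in $u_1$, $v_1$, $u_2^2+u_3^2=1-u_1^2$ and $v_2^2+v_3^2=1-v_1^2$, of total degree at most $n$ in $(u,v)$. This gives (a).

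Let $R_t$ rotate both $u$ and $v$ by the angle $t$ about the third axis, so that (b) is clear. We set
\[ \omega_1=u_1+iu_2,\quad\omega_2=e^{i\varphi}(v_1+iv_2),\quad\omega=\tfrac12(\omega_1+\omega_2),\quad\eta=\tfrac12(\omega_1-\omega_2). \]
If $|\omega|=1$, then $\omega_1=\omega_2=\omega$, and hence $\xi=(\Re\omega,\Re(e^{-i\varphi}\omega))$. Comparison with \eqref{eq-par} gives (c).

Now write $\Phi(\omega,\eta)=\sum_jh_j\omega_1^j\omega_2^{n-j}$. By Laplace's integral formula for the Legendre polynomials $L_j$,
\[ \Ee\,\Phi(\omega,\eta)=\sum_{j=0}^nh_je^{i(n-j)\varphi}L_j(\xi_1)L_{n-j}(\xi_2). \]
The products on the right are orthogonal on $Q$, with mean squares $(2j+1)^{-1}(2n-2j+1)^{-1}\ge(n+1)^{-2}$. Thus $\sum_j|h_j|\le(n+1)^{3/2}\|\Ee\,\Phi(\omega,\eta)\|_Q$, and \eqref{eq-curve} holds with $\gamma(s)=\frac12(1+e^{is},1-e^{is})$.

\emph{The triangle.} Let $\Mm$ be the unit sphere of $\Cc^3$ with the uniform measure, and let $\Aa_n$ be spanned by the monomials $u^\alpha\bar u^{\alpha'}$ with $|\alpha|=|\alpha'|=n$. These spaces increase because $\sum_j|u_j|^2=1$. Let $Z(u)$ be the point with barycentric coordinates $\xi_j=|u_j|^2$, which is uniformly distributed in $Q$. The fibres are the orbits of the diagonal unitary matrices. Averaging sends $u^\alpha\bar u^{\alpha'}$ to $\xi^\alpha$ if $\alpha=\alpha'$, and to zero otherwise. This gives (a).

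We write $u\cdot v=\sum_ju_jv_j$ and put $a_j=|y_j|^{1/2}$, $b_j=\bar y_j/a_j$. By \eqref{eq-tri}, the vectors $a,b$ are orthonormal. We complete them to an orthonormal basis $a,b,b'$ of $\Cc^3$ and define
\[ R_tu=u+(e^{it}-1)(a\cdot u)\,a,\qquad\omega=2(a\cdot u)(b\cdot\bar u),\qquad\eta=2(a\cdot u)(b'\cdot\bar u). \]
The map $R_t$ is unitary and affine in $e^{it}$, which gives (b). It multiplies $a\cdot u$ by $e^{it}$ and fixes $b\cdot\bar u$ and $b'\cdot\bar u$. Bessel's inequality shows that $|\omega|,|\eta|\le1$, and that $|\omega|=1$ only if $u=\tau_1a+\tau_2b$ with $|\tau_1|^2=|\tau_2|^2=\frac12$. In that case $\omega=2\tau_1\bar\tau_2$ and $|u_j|^2=|y_j|+\Re(y_j\omega)$. This proves (c).

For \eqref{eq-curve}, we use that a harmonic polynomial $H=\sum H_{\alpha\alpha'}u^\alpha\bar u^{\alpha'}$ on $\Cc^3$, homogeneous of degree $2n$, satisfies
\begin{equation}\label{eq-fischer}
\int_\Mm|H|^2d\sigma=\frac2{(2n+2)!}\sum_{\alpha,\alpha'}\alpha!\,\alpha'!\,|H_{\alpha\alpha'}|^2.
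\end{equation}
This is \cite[Theorem 5.14]{ABR} in complex coordinates. Let $h(w)=\Phi(b\cdot w,b'\cdot w)=\sum_{|\alpha|=n}h_\alpha w^\alpha$. Then $\Phi(\omega,\eta)=2^n(a\cdot u)^nh(\bar u)$. This polynomial is harmonic, because $a\cdot b=a\cdot b'=0$ implies $a\cdot\nabla h=0$. Its average over the diagonal unitary matrices,
\[ H=2^n\sum_{|\alpha|=n}\frac{n!}{\alpha!}\,a^\alpha h_\alpha\,u^\alpha\bar u^\alpha, \]
is therefore harmonic as well. From \eqref{eq-fischer} and $4^nn!^2\ge(2n)!$, we obtain
\[ \|\Ee\,\Phi(\omega,\eta)\|_Q^2\ge\int_\Mm|H|^2d\sigma=\frac{2\cdot4^nn!^2}{(2n+2)!}\sum_\alpha a^{2\alpha}|h_\alpha|^2\ge\frac1{2(n+1)^2}\sum_\alpha a^{2\alpha}|h_\alpha|^2. \]
The sum has at most $(n+1)^2$ terms. By the Cauchy-Schwarz inequality, $|h(w)|$ is thus bounded by the right hand side of \eqref{eq-curve} whenever $|w_j|=a_j$ for all $j$. Choose $l$ with $b'_l\ne0$, and let $w(s)$ be the vector $\bar b$ with its $l$-th entry multiplied by $e^{is}$. Then \eqref{eq-curve} holds for
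\[ \gamma(s)=\big(b\cdot w(s),\,b'\cdot w(s)\big)=\big(1+(e^{is}-1)|b_l|^2,\ (e^{is}-1)b'_l\bar b_l\big). \]

\emph{Property (d).} For $k=0$, take $s=0$ in \eqref{eq-curve}. For $k\ge1$, fix $s_0>0$, depending only on $\gamma$ and $\theta$, such that $|\gamma_0|\ge\theta$ and $|\gamma_1/\gamma_0|\le1$ on $[0,s_0]$ and $d:=|\gamma_1(s_0)/\gamma_0(s_0)|>0$. On $[0,s_0]$, the quotient $\gamma_1/\gamma_0$ takes values $\tau_0,\dots,\tau_k$ with $|\tau_l|=ld/k$. In particular, $|\tau_l-\tau_j|\ge|l-j|d/k$. Lagrange's formula for $g(\tau)=\sum_jg_j\tau^j$ yields
\[ |g|_1\le\sum_{l=0}^k\frac{2^k(k/d)^k}{l!\,(k-l)!}\,|g(\tau_l)|\le\Big(\frac{4e}d\Big)^k\max_l|g(\tau_l)|. \]
Applying \eqref{eq-curve} to $\Phi(\gamma_0,\gamma_1)=\gamma_0^n\,g(\gamma_1/\gamma_0)$, we get (d) with $\beta=4e/d$.
\end{proof}

From now on, $\Omega$ is admissible, and $Q$, $E$, $U$ are as in Definition \ref{Def-adm}. The norm $\|\cdot\|$ and the projection $P_n$ continue to refer to $\Omega$. For $k\le n/2$ and $g\in\Cc^{k+1}$, we define
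\[ F_g:=\sum_{j=0}^kg_j\,\omega^{n+1-j}\eta^j\in\Aa_{n+1},\qquad q_g:=\Ee F_g\in\Pi_{n+1}. \]

\begin{Lem}\label{Lem-orth}
There is $0<\kappa_0<1$, independent of $n$, $k$ and $g$, such that
\[ |q_g|\le\kappa_0^n\,|g|_1\quad\text{on }Q\setminus\Omega,\qquad\|P_nq_g\|\le|\Omega|^{1/2}\kappa_0^n\,|g|_1. \]
\end{Lem}

\begin{proof}
By Lemma \ref{Lem-lift}(c), we have $Z(\Gamma)\subset E\subset U$. By compactness, there is $\kappa_0<1$ such that $Z$ maps the set $\Mm_0=\{|\omega|\ge\kappa_0^2\}$ into $U\cap Q\subset\Omega$. Outside $\Mm_0$, we have $|F_g|\le\kappa_0^n|g|_1$. The fibres over $Q\setminus\Omega$ do not meet $\Mm_0$, and the first bound follows.

Let $p\in\Pi_n$. Then $\overline{p(Z)}\in\Aa_n$. Since $\Mm_0$ is invariant under $R_t$, Lemma \ref{Lem-lift}(b) gives
\[ \int_{\Mm_0}F_g\,\overline{p(Z)}\,d\sigma=\int_{\Mm_0}F_g(u)\,\frac1{2\pi}\int_0^{2\pi}e^{i(n+1)t}\,\overline{p(Z(R_tu))}\,dt\,d\sigma(u)=0. \]
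Hence, by Lemma \ref{Lem-lift}(a),
\[ \Big|\int_\Omega q_g\,\bar p\,dx\Big|=|Q|\,\Big|\int_{Z^{-1}(\Omega)\setminus\Mm_0}F_g\,\overline{p(Z)}\,d\sigma\Big|\le\kappa_0^n|g|_1\int_\Omega|p|\,dx\le|\Omega|^{1/2}\kappa_0^n|g|_1\|p\|.\qedhere \]
\end{proof}

\begin{Rem}
Describing orthogonal polynomials on intervals and simplices as averages of spherical harmonics is a classical technique (see \cite{DX}), and the powers $\omega^n$ are modelled on the highest weight harmonics. The role of maximal inscribed ellipses for polynomials on a convex body is known from the work of Burns, Levenberg and Ma'u \cite{BLM}.
\end{Rem}

\section{Small singular values of $T_n-\lambda$}\label{sec-sing}

If $q_g$ were divisible by $z-\lambda$, Lemma \ref{Lem-orth} would make the quotient an approximate eigenfunction of $T_n$. We are going to carry out this division approximately. It suffices to treat one fixed power of $\omega$, and it is here that the orientation of $E$ enters.

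\begin{Lem}\label{Lem-div}
Let $\lambda_0$ be a point of the open region enclosed by $E$. Then there are a disc $D$ with centre $\lambda_0$, an integer $m\ge1$ and $r\in\Aa_{m-1}$ such that
\[ \|\omega^m-(Z-\lambda)r\|_\Mm\le\tfrac12,\qquad\lambda\in D. \]
\end{Lem}

\begin{proof}
Put $\chi(w)=Aw^2+(z_0-\lambda_0)w+B$. The curve \eqref{eq-ell} winds once around $\lambda_0$, so $\chi(e^{it})=e^{it}(z(t)-\lambda_0)$ winds twice around the origin. Both zeros of $\chi$ therefore lie in the open unit disc, and there is an expansion
\[ \frac w{\chi(w)}=\sum_{j=1}^\infty c_jw^{-j} \]
which converges uniformly for $|w|=1$. On $\Gamma$, we have $Z-\lambda_0=\chi(\omega)/\omega$. So, for some $l$, the functions
\[ r_0=\sum_{j=1}^lc_j\omega^{l-j}\in\Aa_{l-1},\qquad Y_0=\omega^l-(Z-\lambda_0)r_0 \]
satisfy $|Y_0|<\frac14$ on $\Gamma$. On the compact set $\{|Y_0|\ge\frac14\}$, the function $|\omega|$ is bounded by a constant less than one. Hence $\|\omega^{m-l}Y_0\|_\Mm\le\frac14$ for some $m\ge l$. The statement follows with $r=\omega^{m-l}r_0$ and a sufficiently small disc $D$.
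\end{proof}

\begin{Thm}\label{Thm-sing}
Let $\Omega$ be admissible and let $D$ be a disc as in Lemma \ref{Lem-div}. Then there are $\eps>0$ and $n_0$ such that, for all $n\ge n_0$ and $\lambda\in D$, at least $\eps n$ singular values of $T_n-\lambda$ are at most $e^{-\eps n}$.
\end{Thm}

\begin{proof}
Set $\kappa=\max\{\kappa_0,2^{-1/(2m)}\}<1$. Let $\beta$ be the constant of Lemma \ref{Lem-lift}(d) for $\theta=\kappa^{1/4}$. We choose $0<\eps\le\frac12$ with $\beta^{-\eps}\ge\kappa^{1/4}$ and $e^{-\eps}\ge\kappa^{1/3}$. For $n\ge2m$ and $\lambda\in D$, let
\[ k=\lfloor\eps n\rfloor,\qquad J=\Big\lfloor\frac n{2m}\Big\rfloor,\qquad Y=\omega^m-(Z-\lambda)r\in\Aa_m. \]
For $g\in\Cc^{k+1}$, we can write $F_g=\omega^{mJ}G_g$ with
\[ G_g=\sum_{j=0}^kg_j\,\omega^{n+1-mJ-j}\eta^j\in\Aa_{n+1-mJ},\qquad\|G_g\|_\Mm\le|g|_1. \]
Factoring $\omega^{mJ}-Y^J$, we obtain
\[ F_g-Y^JG_g=(Z-\lambda)S_g,\qquad S_g:=G_g\,r\sum_{j=0}^{J-1}\omega^{mj}Y^{J-1-j}. \]
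Since $(n+1-mJ)+(m-1)+m(J-1)=n$, the function $S_g$ belongs to $\Aa_n$. Thus $\psi_g:=\Ee S_g$ lies in $\Pi_n$ and depends linearly on $g$. Averaging the last identity over the fibres of $Z$, we get
\begin{equation}\label{eq-div}
\|q_g-(z-\lambda)\psi_g\|_Q\le2^{-J}|g|_1\le2\kappa^n|g|_1.
\end{equation}
Together with Lemma \ref{Lem-orth}, this gives
\begin{equation}\label{eq-upper}
\|(T_n-\lambda)\psi_g\|=\|P_n((z-\lambda)\psi_g)\|\le3|\Omega|^{1/2}\kappa^n|g|_1.
\end{equation}

It remains to bound $\psi_g$ from below. By Lemma \ref{Lem-lift}(d) and the choice of $\theta$ and $\eps$,
\[ \|q_g\|_Q\ge cn^{-2}\kappa^{n/2}|g|_1. \]
On $Q\setminus\Omega$ we have $|q_g|\le\kappa^n|g|_1$, so for large $n$ the same lower bound holds for $\|q_g\|_\Omega$. The factor $|z-\lambda|$ is bounded on $\Omega$, uniformly in $\lambda\in D$. Therefore \eqref{eq-div} and \eqref{eq-nik} imply, for large $n$,
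\begin{equation}\label{eq-lower}
\|\psi_g\|\ge cn^{-4}\kappa^{n/2}|g|_1.
\end{equation}
In particular, the polynomials $\psi_g$ form a space of dimension $k+1\ge\eps n$. By \eqref{eq-upper} and \eqref{eq-lower}, the norm of $T_n-\lambda$ on this space is at most $Cn^4\kappa^{n/2}$, which is less than $\kappa^{n/3}\le e^{-\eps n}$ for large $n$. The min-max principle completes the proof.
\end{proof}

\begin{Rem}
For banded Toeplitz matrices, it is well known that a nonzero winding number of the symbol produces an exponentially small singular value \cite{RT}. Families of such singular values, attached to the edges of a two-dimensional lattice, are studied in \cite{Sirker}. In Theorem \ref{Thm-sing}, the ellipse $E$ takes the place of the symbol curve, and the top degree $n$ takes the place of the edge.
\end{Rem}

\begin{Rem}
Theorem \ref{Thm-sing} shows that the eigenvalue problem itself is ill-conditioned. By a comparison of areas, $D$ contains a point $\lambda$ at distance at least $c/n$ from all $N$ eigenvalues, while $\|(T_n-\lambda)^{-1}\|\ge e^{\eps n}$. So every basis of eigenfunctions of $T_n$, if there is one, has condition number at least $cn^{-1}e^{\eps n}$. On an interval, the eigenfunctions are orthogonal.
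\end{Rem}

\section{An instability theorem for the nodes $z_{n,k}$}

We now pass from singular values to eigenvalues by means of the logarithmic potentials
\[ u_n(\lambda):=\int\log|z-\lambda|\,d\nu_n=\frac1N\log|\det(T_n-\lambda)|,\qquad u(\lambda):=\int\log|z-\lambda|\,d\mu. \]
This is the standard route for non-normal matrices (see \cite{Girko}, \cite{Widom}). The argument consists of three lemmas, whose conclusions are collected in Theorem \ref{Thm-main}. The disc $D$ and the number $\eps$ are those of Theorem \ref{Thm-sing}.

\begin{Lem}\label{Lem-pot}
For all $\lambda\in\Cc$, we have $\limsup_{n\to\infty}u_n(\lambda)\le u(\lambda)$. For $\lambda\in D$, we have
\[ \limsup_{n\to\infty}u_n(\lambda)\le u(\lambda)-2\eps^2. \]
\end{Lem}

\begin{proof}
Fix $\tau>0$ and let $f(s)=\log\max\{s,\tau\}$. Then
\[ u_n(\lambda)=\frac1N\sum_j\log s_{n,j}(\lambda)\le\frac1N\sum_jf(s_{n,j}(\lambda)). \]
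If $\lambda\in D$, $n\ge n_0$ and $e^{-\eps n}<\tau$, Theorem \ref{Thm-sing} improves this to
\[ u_n(\lambda)\le\frac1N\sum_jf(s_{n,j}(\lambda))-\frac{\eps n}N\,(\eps n+\log\tau). \]
We let $n\to\infty$, using \eqref{eq-sv} and $n^2/N\to2$. Both statements then follow by monotone convergence as $\tau\to0$.
\end{proof}

\begin{Lem}\label{Lem-var}
We have $\limsup_{n\to\infty}\var(\nu_n)\le\var(\mu)-\frac4\pi\eps^2|D|$.
\end{Lem}

\begin{proof}
Let $D_R=\{|\lambda|\le R\}$ contain $\Omega$ and $D$. For $z\in D_R$, integration with respect to area gives
\[ \int_{D_R}\log|z-\lambda|\,d\lambda=\frac\pi2|z|^2+\pi R^2\Big(\log R-\frac12\Big). \]
Consequently, $u_n$ and $u$ are integrable on $D_R$, and
\[ \int|z|^2d\nu_n-\int|z|^2d\mu=\frac2\pi\int_{D_R}(u_n-u)\,d\lambda. \]
Since $u_n\le\log(2R)$ on $D_R$, the reverse Fatou lemma applies. By Lemma \ref{Lem-pot}, the upper limit of the right hand side is at most $-\frac4\pi\eps^2|D|$. The mean values $\int z\,d\nu_n$ converge to $\int z\,d\mu$ by \eqref{eq-mom}.
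\end{proof}

For $X\in\Omega^N$, let $\nu_X$ denote the normalized counting measure. The third lemma is a known consequence of Theorem \ref{Thm-BBW}(b) (cf.\ \cite{BBCL}), stated in the uniform version that we need.

\begin{Lem}\label{Lem-leb}
For every $\tau>0$ there are $c>0$ and $n_1$ such that $n\ge n_1$, $X\in\Omega^N$ and $\var(\nu_X)\le\var(\mu)-\tau$ imply $\Lambda(X)\ge e^{cn}$.
\end{Lem}

\begin{proof}
Otherwise, there are degrees $n_j\uparrow\infty$ and corresponding systems $X_j$ with $\var(\nu_{X_j})\le\var(\mu)-\tau$ and $\Lambda(X_j)\le e^{n_j/j}$. Let $\ell_k$ be the fundamental polynomials of $X_j$. A determinant is bounded by the product of the $\ell^1$-norms of its rows. So, for every $X'=(\zeta'_1,\dots,\zeta'_N)\in\Omega^N$,
\[ \frac{|V(X')|}{|V(X_j)|}=\big|\det\big(\ell_k(\zeta'_l)\big)_{l,k}\big|\le\Lambda(X_j)^N\le e^{n_jN/j}. \]
In the remaining degrees, we complete the sequence by maximizers of $|V|$. Theorem \ref{Thm-BBW}(b) then gives $\nu_{X_j}\to\mu$, which contradicts the bound on the variances.
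\end{proof}

\begin{Thm}\label{Thm-main}
Let $\Omega$ be a convex polygon, or any admissible convex body.
\begin{enumerate}
\item[(a)] The Vioreanu-Rokhlin nodes satisfy
\[ \limsup_{n\to\infty}\var(\nu_n)<\var(\mu). \]
In particular, no subsequence of $\nu_n$ converges to the equilibrium measure.
\item[(b)] There are $c,\delta>0$ and $n_2$ with the following property. If $n\ge n_2$ and $X=(\zeta_1,\dots,\zeta_N)\in\Omega^N$ satisfies
\begin{equation}\label{eq-near}
\frac1N\sum_{k=1}^N|\zeta_k-z_{n,k}|\le\delta,
\end{equation}
then $\Lambda(X)\ge e^{cn}$. Moreover, for all weights $w_k>0$, the interpolation matrix $\big(w_k^{1/2}p_j(\zeta_k)\big)_{k,j}$ has spectral condition number at least $e^{cn}$. This applies in particular to $\zeta_k=z_{n,k}$.
\end{enumerate}
\end{Thm}

\begin{proof}
Part (a) follows from Lemmas \ref{Lem-poly} and \ref{Lem-var}. It provides $\tau>0$ with $\var(\nu_n)\le\var(\mu)-2\tau$ for large $n$. The functions $z$ and $|z|^2$ are bounded and Lipschitz continuous on $\Omega$, so \eqref{eq-near} implies $|\var(\nu_X)-\var(\nu_n)|\le C\delta$. For $\delta=\tau/C$, the bound on $\Lambda(X)$ follows from Lemma \ref{Lem-leb}.

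Let $W$ be the interpolation matrix. We may assume that it is invertible. Applying $W$ to the coefficient vectors of the constant $|\Omega|^{-1/2}$ and of $\ell_k$, we find
\[ \|W\|\ge w_k^{1/2}|\Omega|^{-1/2},\qquad\|W^{-1}\|\ge w_k^{-1/2}\|\ell_k\| \]
for every $k$. By \eqref{eq-nik},
\[ \Lambda(X)\le N\max_k\|\ell_k\|_\Omega\le Cn^4\max_k\|\ell_k\|\le Cn^4\,\|W\|\,\|W^{-1}\|. \]
After decreasing $c$ and increasing $n_2$, this proves (b).
\end{proof}

\begin{Exa}
On a triangle, $\mu$ has a density proportional to $(\xi_1\xi_2\xi_3)^{-1/2}$ (see \cite{Baran}). Hence $\int\xi_j^2d\mu=\frac15$ and $\int\xi_j\xi_l\,d\mu=\frac1{15}$ for $j\ne l$. If the vertices are the cube roots of unity, the mean value of $\mu$ is zero and $\var(\mu)=\frac25$. For any sequence of node systems with subexponential Lebesgue constants, the average of $|\zeta_k|^2$ thus tends to $\frac25$. By Theorem \ref{Thm-main}, in contrast,
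\[ \limsup_{n\to\infty}\frac1N\sum_{k=1}^N|z_{n,k}|^2<\frac25. \]
Computing the nodes on another fixed reference triangle does not restore stability, because the theorem covers all triangles and $\Lambda$ is affinely invariant.
\end{Exa}

\begin{Rem}
The instability extends in a weaker form to most convex bodies. Let $\delta_n\to0$ be given. For fixed $n$, the reciprocal of the Lebesgue constant $\Lambda_n$ of the Vioreanu-Rokhlin nodes depends continuously on $\Omega$ in the Hausdorff metric. For every $j$, the set of convex bodies with $\Lambda_n>e^{\delta_nn}$ for some $n\ge j$ is therefore open. It is dense because it contains the polygons. By Baire's theorem, a generic convex body satisfies $\Lambda_n>e^{\delta_nn}$ for infinitely many $n$.
\end{Rem}

\begin{Rem}
Theorem \ref{Thm-main} is asymptotic, and we have not computed its constants. It does not conflict with the good behaviour observed in \cite{VR} for moderate degrees. The quadrature nodes in \cite{VR} are obtained from the eigenvalues by a further numerical optimization. Part (b) shows that such a step can give stable nodes of high degree only if it moves the eigenvalues by a mean distance that does not tend to zero. Our argument bounds the potentials $u_n$ only from above. It does not decide whether the measures $\nu_n$ converge, and it does not identify their limit points.
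\end{Rem}

\begin{thebibliography}{99}
\bibitem{ABR} S. Axler, P. Bourdon, W. Ramey, \emph{Harmonic Function Theory}, 2nd ed., Springer, 2001.
\bibitem{Baran} M. Baran, Complex equilibrium measure and Bernstein type theorems for compact sets in $\Rr^n$, \emph{Proc. Amer. Math. Soc.} 123 (1995), 485--494.
\bibitem{BBW} R. Berman, S. Boucksom, D. Witt Nystr\"om, Fekete points and convergence towards equilibrium measures on complex manifolds, \emph{Acta Math.} 207 (2011), 1--27.
\bibitem{BBCL} T. Bloom, L. Bos, J.-P. Calvi, N. Levenberg, Polynomial interpolation and approximation in $\Cc^d$, \emph{Ann. Polon. Math.} 106 (2012), 53--81.
\bibitem{BLM} D. Burns, N. Levenberg, S. Ma'u, Pluripotential theory for convex bodies in $\Rr^N$, \emph{Math. Z.} 250 (2005), 91--111.
\bibitem{DX} C. F. Dunkl, Y. Xu, \emph{Orthogonal Polynomials of Several Variables}, 2nd ed., Cambridge University Press, 2014.
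\bibitem{Girko} V. L. Girko, Circular law, \emph{Theory Probab. Appl.} 29 (1985), 694--706.
\bibitem{GW} G. H. Golub, J. H. Welsch, Calculation of Gauss quadrature rules, \emph{Math. Comp.} 23 (1969), 221--230.
\bibitem{RT} L. Reichel, L. N. Trefethen, Eigenvalues and pseudo-eigenvalues of Toeplitz matrices, \emph{Linear Algebra Appl.} 162--164 (1992), 153--185.
\bibitem{SS} P. Schmidt, F. Spitzer, The Toeplitz matrices of an arbitrary Laurent polynomial, \emph{Math. Scand.} 8 (1960), 15--38.
\bibitem{Serkh} K. Serkh, A note on the use of the spectra of multiplication operators as a numerical tool, Technical Report YALEU/DCS/TR-1541, Yale University, 2018.
\bibitem{Sirker} J. Sirker, Bulk-boundary correspondence in topological two-dimensional non-Hermitian systems: Toeplitz operators and singular values, arXiv:2602.13916.
\bibitem{VR} B. Vioreanu, V. Rokhlin, Spectra of multiplication operators as a numerical tool, \emph{SIAM J. Sci. Comput.} 36 (2014), A267--A288.
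\bibitem{Widom} H. Widom, Eigenvalue distribution of nonselfadjoint Toeplitz matrices and the asymptotics of Toeplitz determinants in the case of nonvanishing index, \emph{Oper. Theory Adv. Appl.} 48 (1990), 387--421.
\bibitem{Wil} D. R. Wilhelmsen, A Markov inequality in several dimensions, \emph{J. Approx. Theory} 11 (1974), 216--220.
\bibitem{XXH} Y. Xiong, Z.-Y. Xing, H. Hu, Non-Hermitian skin effect in arbitrary dimensions: non-Bloch band theory and classification, arXiv:2407.01296.
\bibitem{ZYF} K. Zhang, Z. Yang, C. Fang, Universal non-Hermitian skin effect in two and higher dimensions, \emph{Nature Commun.} 13 (2022), 2496.
\end{thebibliography}

\end{document}
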